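\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\CL}{\mathcal L}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CG}{\mathcal G}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sy}[1]{\langle #1\rangle}
\newcommand{\xm}{\underline x}

\begin{document}

\title{Finite-time extinction of Brownian Fleming--Viot systems in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Fleming--Viot system, $N$ Brownian particles move in a domain, and a particle that hits the boundary jumps onto one of the others. The system is extinct once it has made infinitely many jumps. Lin and Lu recently showed that this can happen in finite time in a three-dimensional ball with infinitely many holes. We show that it happens in the plane, and that holes are not needed. For every large $N$ we construct a Jordan domain, bounded by a segment and a nearly flat graph, in which extinction is almost sure from every initial configuration. We also construct one planar domain with holes in which extinction has positive probability for every $N\ge3$. The proofs decompose the process by its number of jumps and iterate inequalities for a single jump. Extinction is driven by a ratchet effect: an asymmetric periodic ripple in the wall of a channel gives the population a nonzero velocity.
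\end{abstract}

\maketitle

\section{Introduction}

Replacing killed particles by copies of the survivors is a standard way to approximate conditioned Markov processes and Dirichlet eigenfunctions. In the model of Burdzy, Ho\l yst and March \cite{BHM}, $N\ge2$ particles move as independent Brownian motions in a bounded domain $D$. A particle that reaches $\partial D$ jumps to the position of another particle, chosen uniformly. If $T_n$ is the time of the $n$-th jump, this rule defines the system until $T_\infty=\lim_nT_n$. The event $\{T_\infty<\infty\}$ is called \emph{extinction}.

It was asserted in \cite{BHM} that extinction never occurs. The proof contains an error \cite{BBF,BBP}, and the assertion became one of Burdzy's open problems \cite{Bu}. It holds under an interior ball condition \cite{Lo}, in Lipschitz domains with a small Lipschitz constant \cite{BBF}, and under the boundary assumptions of \cite{GK}. Kwa\'snicki \cite{Kw} proved it for $N=2$ in every bounded domain. In the other direction, Lin and Lu \cite{LL} recently found, for each $N\ge3$, a counterexample in $\R^3$. Their domain is a ball with countably many disjoint balls removed, and their argument uses homogenization, by which small obstacles act as a killing rate.

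The goal of this paper is to settle the problem in the plane, and in particular for simply connected domains. To our knowledge no planar counterexample was known. Simple connectivity is a real obstruction to the use of small obstacles. By Beurling's estimate, a Brownian motion at distance $r$ from the boundary of such a domain is killed within distance $2r$ with probability bounded below, so the boundary cannot be made nearly transparent. We prove that extinction can nevertheless be almost sure in the region under the graph of a Lipschitz function.

Our starting point is the iteration scheme of Liu, Wang, Zhang and Zhou \cite{LWZZ} for the integrate-and-fire neuron. They attach a jump counter to a diffusion that is reset at the boundary. Its law then splits into sub-densities, each fed by the boundary flux of the previous one, and the series is summed using the geometric decay of $\e e^{-T_n}$. The Fleming--Viot system is a reset diffusion of this kind in $D^N$, and extinction means that the series loses mass. We use the scheme in dual form: we prove an inequality for one flight and one reset, and iterate it along the counter.

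The inequalities come from a ratchet effect. A weak periodic killing rate without reflection symmetry can move the population at a velocity of third order in its amplitude. We compute the coefficient exactly for one such rate. It is nonzero for all $N\ge3$ and, after rescaling, also for $N=\infty$. (Circulation with more than two particles is also the subject of \cite{LL0}.) The case $N=\infty$ lets us dispense with holes. A large population in a channel spreads over about $\sqrt N$ widths, and on that scale a ripple of height $1/N$ in the wall acts as a killing rate. Narrowing the channel to a cusp then speeds up the clock so much that the tip is reached in finite time.

Several tools are borrowed. Weighting particles by the principal eigenfunction to reveal a Wright--Fisher dynamics on the time scale $N$ is an idea of Tough \cite{To}. We implement it with perturbed test functions \cite{PSV}. Sums of squared distances to the boundary were used in \cite{BBP}, and barriers for configurations crowded at the boundary appear in \cite{CCJS}. Our obstacles in Section \ref{sec:holes} follow Cioranescu and Murat \cite{CM}.

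The simply connected example requires $N\ge N_0$ for an absolute constant $N_0$, which we have not estimated. For $3\le N<N_0$ our planar example has holes, and the simply connected case remains open.

Section \ref{sec:pre} states the results and sets up the iteration and the ratchet. Section \ref{sec:jordan} treats Jordan domains, and Section \ref{sec:holes} treats all $N\ge3$. The velocity coefficient is computed in the Appendix. Brownian motion has generator $\Delta$, and $C,c$ denote positive constants that may change from line to line.

\section{Preliminaries and Main Results}\label{sec:pre}

\subsection{Main Results}

\begin{theorem}\label{thm:jordan}
There are absolute constants $N_0$ and $C_0$ with the following properties.
\begin{itemize}
\item[(i)] For every $N\ge N_0$ there is a function $h$ on $[-\frac\pi2,\frac\pi2]$, with Lipschitz constant at most $C_0/N$, zero at the endpoints, and positive and real analytic between them, such that the $N$-particle system in
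\[
D_N=\{x+\mathrm iy:\ |x|<\tfrac\pi2,\ 0<y<h(x)\}
\]
becomes extinct almost surely. More precisely, for some $C,c>0$,
\[
\prob_z(T_\infty>t)\le Ce^{-ct}\qquad\text{for all } z\in (D_N)^N,\ t\ge0 .
\]
\item[(ii)] There is one Jordan domain $D$ such that $\prob_z(T_\infty<\infty)>0$ for all $N\ge N_0$ and all $z\in D^N$.
\end{itemize}
\end{theorem}

The domain $D_N$ is the image of a strip under the elementary map \eqref{eq:map}. If holes are allowed, the restriction on $N$ disappears.

\begin{theorem}\label{thm:holes}
There is a bounded connected open set $D\subset\R^2$ such that $\prob_z(T_\infty<\infty)>0$ for all $N\ge3$ and all $z\in D^N$.
\end{theorem}

Together with \cite{Kw}, this shows that extinction in a bounded planar domain is possible exactly when $N\ge3$.

\subsection{Construction of the Process}

By a particle we mean a planar diffusion killed at a time $\zeta$ whose law has no atom in $[0,\infty)$. We use three kinds. The first is Brownian motion killed on the boundary of a bounded domain; all our boundaries have zero area. The second is Brownian motion killed at a position-dependent rate. The third has generator $a\Delta$ and is killed on the boundary of the strip
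\[
\Sigma=\{x+\mathrm iy:\ 0<y<\pi\},
\]
where the \emph{speed} $a$ is Lipschitz and $\frac12\le a\le2$. Exit times have no atoms because the unkilled motions have densities.

For $z=(z_1,\dots,z_N)$, let $z^{i\to j}$ be obtained by replacing $z_i$ with $z_j$. Run $N$ independent particles until the first death, at time $T_1$. If particle $i$ dies, choose $j\ne i$ uniformly, set $X_{T_1}=X_{T_1-}^{i\to j}$, and start again. This defines $X_t$ and the counter $n_t=\max\{n:T_n\le t\}$ for $t<T_\infty$, where $T_0=0$. The sub-laws $\prob_z(X_t\in\cdot\,,n_t=n)$, $n\ge0$, have total mass $\prob_z(T_\infty>t)$.

\subsection{Properties of the Process and the Iteration over Jumps}

One step of the iteration is described by the kernel
\[
\CK G(z)=\e_z\big[e^{-T_1}G(X_{T_1})\big].
\]

\begin{lemma}\label{lem:below}
If $0\le G\le1$ and $\CK G\ge G$, then $\prob_z(T_\infty<\infty)\ge G(z)$.
\end{lemma}

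\begin{proof}
By the strong Markov property, $\e_ze^{-T_n}=\CK^n1(z)\ge\CK^nG(z)\ge G(z)$. Let $n\to\infty$.
\end{proof}

In the strip we use a differential form of the step. Put
\[
\CL V=\sum_ia(z_i)\Delta_{z_i}V,\qquad \CJ V(z)=\sum_{j\ne i}\big(V(z^{i\to j})-V(z)\big).
\]
Here $\CJ V$ is defined at configurations with exactly one particle $z_i$ on $\partial\Sigma$.

\begin{lemma}\label{lem:above}
Let $V(t,z)\ge0$ be $C^{1,2}$ for $z\in\Sigma^N$ and continuous up to the configurations just described. Suppose that $(\partial_t+\CL)V\le0$ and $\CJ V\le-\beta V$, where $0\le\beta<1$. Set $\rho=(1-\frac\beta{N-1})^{-1}$. Then $\rho^{n_t}V(t,X_t)$, stopped at any $T_n$, is a supermartingale. If $T_\infty=\infty$ a.s., no stopping is needed.
\end{lemma}

\begin{proof}
During a flight the process is a nonnegative local supermartingale, by It\^o's formula. By Fatou's lemma it is a supermartingale up to and including the left limit at the end of the flight. The reset multiplies the conditional mean of $V$ by at most $1/\rho$ and raises $n_t$ by one. Induction on $n$ gives the first claim, and Fatou's lemma gives the second.
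\end{proof}

The next lemma gathers the particles, uniformly in their initial positions.

\begin{lemma}\label{lem:gather}
Suppose that lifetimes are finite. Given $z$, let $z_i$ be a position with the largest median lifetime, and call this median $t$. Let $E$ be a set that a particle started at $z_i$ leaves before dying with probability at most $\frac14$. Then
\[
\prob_z(t<T_\infty,\ X_t\in E^N)\ge(8N)^{-N}.
\]
\end{lemma}

\begin{proof}
Let $M_s$ be the conditional probability, given the first life of particle $i$ up to time $s$, that this life lasts beyond $t$ and is in $E$ at time $t$. Then $M$ is a martingale and $M_0\ge\frac14$. Independently of this life, with probability at least $(2N)^{-N}$ every $j\ne i$ has its first death at a time $s_j\le t$ and chooses $i$. Given the $s_j$, the probability that particle $i$ and these $N-1$ copies all survive and are in $E$ at time $t$ is $\e[M_t\prod_{j\ne i}M_{s_j}]$. Applying the conditional Jensen inequality at these times in decreasing order bounds this below by $M_0^N$.
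\end{proof}

In the strip, the trace of a particle is a Brownian trace whatever the speed. So we may take $E=\{|x-x_i|<C\}$ with an absolute constant $C$.

\subsection{The Ratchet}

Throughout the paper,
\[
W(u)=2\cos u+2\sin2u .
\]
A \emph{symbol} is an unordered list $\sy\xi=\sy{\xi_1,\dots,\xi_n}$ of complex numbers, in which zero entries may be deleted. Write $\xi^{ab}$ for the list with $\xi_a,\xi_b$ replaced by their sum, and $\xi+ke_a$ for the list with $k$ added to $\xi_a$. With $m=N-1$, define linear operators by
\begin{align}
\sA\sy\xi&=-\Big(\sum_a\xi_a^2+n(n-1)\Big)\sy\xi+2\sum_{a<b}\sy{\xi^{ab}},\label{eq:A}\\
\sB_k\sy\xi&=2\sum_{a<b}\sy{k,\xi^{ab}}+n(m+1-n)\sy{k,\xi}-m\sum_a\sy{\xi+ke_a}.\label{eq:B}
\end{align}
Both respect the deletion of zeros. For $N=\infty$, replace $\sB_k$ by $\lim_{m\to\infty}\sB_k/m$. Following the Fourier expansion of $W$, put $\sB=\sB_1+\sB_{-1}-\mathrm i\sB_2+\mathrm i\sB_{-2}$. We interpret symbols as functions in two ways.

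For finite $N$ and $n\le N$, let $\sy\xi$ be the function of $u\in\R^N$ obtained by averaging $\prod_ae^{\mathrm i\xi_au_{i_a}}$ over distinct indices $i_1,\dots,i_n$. Longer symbols never arise, because of the factor $m+1-n$. Then $\sA+\ep\sB$ is the generator
\begin{equation}\label{eq:G}
\CG=\sum_i\CG_i,\qquad \CG_iF=\partial_i^2F+(1+\ep W(u_i))\sum_{j\ne i}\big(F(u^{i\to j})-F(u)\big).
\end{equation}
Indeed, the three terms in \eqref{eq:B} come from jumps onto an index in the list, jumps onto an index outside it, and the subtracted term.

For $N=\infty$, let $\sy\xi=\prod_a\int e^{\mathrm i\xi_au}\mu(du)$, a function of a probability measure $\mu$ on $\R$. Extend any such function $H$ to finite measures by homogeneity of degree zero. Let $H'(u)$ and $H''(u)$ be the first two derivatives of $t\mapsto H(\mu+t\delta_u)$ at $0$. Under this perturbation a factor $\mu(g)$ becomes $\mu(g)+\frac t{1+t}(g(u)-\mu(g))$. Hence
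\begin{equation}\label{eq:Ginf}
\int H'\,d\mu=0,\qquad(\sA+\ep\sB)H=\int\big(\partial_u^2H'+H''-\ep WH'\big)\,d\mu .
\end{equation}
This is the generator of a measure-valued Fleming--Viot diffusion with selection \cite{EK}. In both interpretations, $\sy{\mathrm i\gamma}$ is the mean of $e^{-\gamma u}$.

\begin{proposition}\label{prop:ratchet}
Let $3\le N\le\infty$. For every sufficiently small $\ep>0$ there are $\gamma,\kappa>0$ and a function $H$ such that
\[
\tfrac12\sy{\mathrm i\gamma}\le H\le2\sy{\mathrm i\gamma},\qquad(\sA+\ep\sB)H\le-\kappa\sy{\mathrm i\gamma}.
\]
The function $H$ is the real part of a finite linear combination of symbols $\sy{k_1+\mathrm i\gamma,k_2,\dots,k_n}$ with integer $k_a$.
\end{proposition}

\begin{proof}
Consider symbols $f=\sy{k_1+\eta,k_2,\dots,k_n}$, where $\eta$ is a parameter and $k_2,\dots,k_n\ne0$. By \eqref{eq:A},
\[
(\sA+\eta^2)f=-d(f)f+2\sum_{a<b}f^{ab},\qquad d(f)=2k_1\eta+\sum_ak_a^2+n(n-1).
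\]
At $\eta=0$ we have $d(f)>0$ unless $f=\sy\eta$. Define linear maps $\lambda,\sR$ by $\lambda\sy\eta=1$, $\sR\sy\eta=0$ and, for other $f$,
\begin{equation}\label{eq:rec}
d(f)\lambda(f)=2\sum_{a<b}\lambda(f^{ab}),\qquad d(f)\sR f=f+2\sum_{a<b}\sR f^{ab}.
\end{equation}
All coefficients are rational in $\eta$ and regular at $0$. Induction on $n$ gives $(\sA+\eta^2)\sR f=\lambda(f)\sy\eta-f$. Set $H_0=\sy\eta$, $H_j=\sR\sB H_{j-1}$ and $\lambda_j(\eta)=\lambda(\sB H_{j-1})$. Then
\begin{equation}\label{eq:Hj}
(\sA+\eta^2)H_j+\sB H_{j-1}=\lambda_j(\eta)\sy\eta .
\end{equation}

We claim that at $\eta=0$ each $H_j$ is a multiple of the empty symbol, and that $\lambda_j(0)=0$. If the first statement holds for $j-1$, then $\sB H_{j-1}=0$ at $\eta=0$. A longest nonempty symbol in $H_j$ could not cancel in \eqref{eq:Hj}, so there is none. Thus $\sA H_j=0$ and $\lambda_j(0)=0$.

The map $\lambda$ vanishes unless $\sum_ak_a=0$, so $\lambda_1=0$. Negating all entries commutes with $\sA$ and exchanges $\sB_k$ with $\sB_{-k}$, so $\lambda_2$ is even in $\eta$. In the Appendix we show that $\lambda_3'(0)=\mathrm ic_N$, where
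\begin{equation}\label{eq:cN}
c_N=\frac{(N-1)(N-2)(2282N-5987)}{161700},\qquad c_\infty=\frac{163}{11550}.
\end{equation}
These numbers are positive for $3\le N\le\infty$.

Take $\eta=\mathrm i\gamma$ with $\gamma=c_N\ep^3/2$, and put $\tilde H=\sum_{j=0}^6\ep^jH_j$. Every symbol involved is bounded in modulus by $\sy{\mathrm i\gamma}$. So $\tilde H=(1+O(\ep))\sy{\mathrm i\gamma}$, and \eqref{eq:Hj} gives
\begin{align*}
(\sA+\ep\sB)\tilde H&=\gamma^2\tilde H+\sum_{j=1}^6\ep^j\lambda_j(\mathrm i\gamma)\sy{\mathrm i\gamma}+\ep^7\sB H_6\\
&=\big(\gamma^2-c_N\gamma\ep^3+O(\ep^7)\big)\sy{\mathrm i\gamma}=\big(-\tfrac14c_N^2\ep^6+O(\ep^7)\big)\sy{\mathrm i\gamma}.
\end{align*}
Take $H=\operatorname{Re}\tilde H$.
\end{proof}

\section{Iteration in a Jordan Domain}\label{sec:jordan}

We first obtain rough bounds in the strip for any speed. We then show that a small periodic variation of the speed pushes the population to the right. Finally we produce such a speed by a conformal map.

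\subsection{Estimates in the Strip}

Let $N\ge400$ and $q=\sqrt N$. Write $[f]=\frac1N\sum_if(z_i)$ and $\varphi(y)=\sin y$, and put
\[
R=[\varphi^2],\qquad P_k=\Big(\sum_ie^{2kx_i}\Big)^{1/2},\qquad Z_k=P_kR^{-q}\qquad(k\in\R).
\]
Let $\xm=\min_ix_i$ and $\sigma=\max_ix_i-\xm$. Their values at time $t$ are denoted by $\xm_t,\sigma_t$, and likewise for $R$. Let $Y_t$ be the largest distance of any $x$-coordinate from the interval $[\xm_0,\xm_0+\sigma_0]$ up to time $t$.

\begin{lemma}\label{lem:rough}
The following hold for every speed and every initial configuration, with constants depending only on $N$.
\begin{itemize}
\item[(i)] $\CL Z_k\le\big(4k^2+8q-\frac q{2R}\big)Z_k$ and $\CJ Z_k\le-\frac14Z_k$.
\item[(ii)] $T_\infty=\infty$ a.s., and $\e R_t^{-q}\le Ct^{-q-1}$ for $0<t\le1$.
\item[(iii)] $\e e^{cY_n}\le2^n$ for integers $n\ge1$.
\item[(iv)] $\e\sigma_{5n}\le C+(1-c)^n\sigma_0$ for integers $n\ge1$.
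\end{itemize}
\end{lemma}

\begin{proof}
For (i), we have $\CL R\ge1-8R$ and $\sum_ia(z_i)|\nabla_iR|^2\le8R/N$. Since $16(q+1)\le N$, this gives $\CL R^{-q}\le q(8-\frac1{2R})R^{-q}$. Also $\CL P_k\le4k^2P_k$. There is no cross term, since $P_k$ depends only on the $x_i$ and $R$ only on the $y_i$.

Now let $z_i\in\partial\Sigma$, and put $p_j=e^{2kx_j}/P_k^2$ and $r_j=\varphi(y_j)^2/(NR)$. The jump $i\to j$ multiplies $Z_k$ by at most
\[
(1+p_j)^{1/2}(1+r_j)^{-q}\le1+\tfrac12p_j-\tfrac34r_j ,
\]
by convexity in $r_j\in[0,1]$. As $\sum_{j\ne i}p_j\le1$ and $\sum_{j\ne i}r_j=1$, (i) follows.

For (ii), apply Lemma \ref{lem:above} to $e^{-8qt}R^{-q}$ with $\beta=\frac14$. It gives $\prob(T_n\le t)\le\rho^{-n}e^{8qt}R_0^{-q}\to0$. Next let $V=t^{q+1}R^{-q}+C(1-t)$ for $t\le1$. Then $\CJ V\le0$, and for large $C$,
\[
(\partial_t+\CL)V\le(9q+1)(t/R)^q-\tfrac q2(t/R)^{q+1}-C\le0 .
\]
Lemma \ref{lem:above} gives the moment bound.

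For (iii), take $t=2^{-l}$ with $l\ge1$, and $k=\pm t^{-1/2}$. Apply the maximal inequality to the supermartingale $e^{-(4k^2+8q)s}Z_k(X_s)$ on $[t,2t]$, and use (ii). The probability that during $[t,2t]$ some $x$-coordinate gets farther than $r\sqrt t$ from $[\xm_t,\xm_t+\sigma_t]$ is at most $Ce^{-r}t^{-q-1}$. Choose $r=r_0+(q+2)l$ and sum over $l$. We obtain $\prob(Y_1>C(1+r_0))\le Ce^{-r_0}$ for all $r_0\ge0$. This proves (iii) for $n=1$, and the Markov property gives the general case.

For (iv), mean lifetimes are at most $\pi^2/4$, so median lifetimes are at most $5$. Lemma \ref{lem:gather} and (iii) show that $\prob(\sigma_5\le C)\ge c$. Since always $\sigma_5\le\sigma_0+2Y_5$, we get $\e\sigma_5\le C+(1-c)\sigma_0$. Iteration proves (iv).
\end{proof}

\subsection{Transport along the Strip}

Fix $\ep,\gamma,\kappa,H$ from Proposition \ref{prop:ratchet} with $N=\infty$. Put
\[
\theta=\frac{32}{3\pi^2},\qquad\omega=\sqrt{\theta/N}.
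\]
We call a speed \emph{admissible} if
\begin{equation}\label{eq:adm}
|a(x+\mathrm iy)-1-\ep\omega^2W(\omega x)|\le N^{-5/4}\quad\text{on }\Sigma .
\end{equation}

\begin{proposition}\label{prop:lyap}
For every sufficiently large $N$ there are a function $V(z)$, as regular as in Lemma \ref{lem:above}, and constants $C,c$ depending on $N$, such that for every admissible speed
\[
\CL V\le-cV,\qquad\CJ V\le0,\qquad ce^{-\gamma\omega\xm}\le V\le Ce^{-\gamma\omega\xm}R^{-q}.
\]
\end{proposition}

\begin{proof}
We evaluate $H$ at a weighted empirical measure, correct it for the transversal motion, and add a barrier. Until the last paragraph, all constants are independent of $N$.

\emph{Step 1: Expansions.} Put $u=\omega x$, $w=e^{-\gamma u}$ and $s=[\varphi]$, so that $R\le s\le1$. Define a probability measure on the $u$-line by $\mu(g)=[\varphi g]/s$. Call a functional \emph{regular} if it is a finite sum of terms
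\[
[\psi_0g_0w]\,\Phi([\psi_1g_1],\dots,[\psi_rg_r]).
\]
Here $\Phi$ is smooth, the $g_j(u)$ are real trigonometric polynomials, and the $\psi_j(y)\in C^2[0,\pi]$ vanish at $0$ and $\pi$. None of these may depend on $N$. In Steps 1 and 2 we work on $\{s>\frac1{100}\}$, where $1/s$ agrees with a smooth function of $s\in\R$. There $H=H(\mu)$ is regular.

Write a regular functional as $F=\tilde F([f_1],[f_2],\dots)$. A jump onto $z_l$ adds $f_j(z_l)/N$ to $[f_j]$, because $f_j$ vanishes on $\partial\Sigma$. The chain rule and Taylor's formula give
\begin{align*}
\CL F&=\sum_j\partial_j\tilde F\,[a\Delta f_j]+\frac1N\sum_{j,k}\partial_{jk}\tilde F\,[a\nabla f_j\cdot\nabla f_k],\\
\CJ F&=\sum_j\partial_j\tilde F\,[f_j]+\frac1{2N}\sum_{j,k}\partial_{jk}\tilde F\,[f_jf_k]+O(N^{-2}[\varphi w]).
\end{align*}
For the remainder we used that $|\psi_j|\le C\varphi$ and that every term contains exactly one factor $w$. Put $\CL_0F=\sum_j\partial_j\tilde F\,[\partial_y^2f_j]$ and $\CJ_0F=\sum_j\partial_j\tilde F\,[f_j]$. Then
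\begin{equation}\label{eq:first}
\CL F=\CL_0F+O([w]/N),\qquad\CJ F=\CJ_0F+O([\varphi w]/N).
\end{equation}
If $\tilde F$ is homogeneous of degree $r$, then $\CJ_0F=rF$. The operator $\CL_0$ obeys the product and chain rules, and
\begin{equation}\label{eq:L0}
\CL_0s=-s,\qquad\CL_0\big([\psi g]/s\big)=[(\psi''+\psi)g]/s,\qquad\CL_0\,\mu(g)=0 .
\end{equation}

Thus $\CL_0H=\CJ_0H=0$, and we need the next order. We have
\[
\partial_{y_i}^2H=-\frac{\varphi(y_i)H'(u_i)}{Ns}+\frac{\cos^2y_i\,H''(u_i)}{(Ns)^2}.
\]
Using the expansions above, $\int H'd\mu=0$ and \eqref{eq:adm}, we find
\begin{align}
N\CL H&=\theta\int(\partial_u^2H'-\ep WH')\,d\mu+\frac{[\cos^2y\,H'']}{s^2}+O(N^{-1/4}[w]),\label{eq:LH}\\
N\CJ H&=F_1+O([\varphi w]/N),\qquad F_1:=\frac{[\varphi^2H'']}{2s^2}.\label{eq:JH}
\end{align}
Here $H''$ is a finite sum of products $b(\mu)g(u)$, where $b$ is a polynomial in moments of $\mu$. Each product contains exactly one factor $w$, so $|H''|\le C(w+\mu(w))$.

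\emph{Step 2: Correctors.} The functional $F_1$ is regular of degree $-1$. By \eqref{eq:L0} and the identity $(\varphi^2)''+2\varphi^2=2\cos^2y$,
\begin{equation}\label{eq:F1}
\CJ_0F_1=-F_1,\qquad\CL_0F_1=[\cos^2y\,H'']/s^2 .
\end{equation}
Adding $F_1/N$ to $H$ therefore cancels \eqref{eq:JH} and doubles the second term of \eqref{eq:LH}. It remains to average that term in $y$.

Write $\simeq$ for equality up to $\CL_0$ of a regular functional of degree zero, and put $\hat\psi=\frac2\pi\int_0^\pi\psi\varphi\,dy$. For products $b(\mu)g(u)$ as above,
\begin{align}
b(\mu)[\psi g]/s&\simeq\hat\psi\,b(\mu)\mu(g)&&\text{for continuous }\psi,\label{eq:av1}\\
b(\mu)[\psi g][\chi]/s^2&\simeq\hat\psi\hat\chi\,b(\mu)\mu(g)&&\text{for sine polynomials }\psi,\chi.\label{eq:av2}
\end{align}
For \eqref{eq:av1}, solve $\tilde\psi''+\tilde\psi=\psi-\hat\psi\varphi$ with zero boundary values and use \eqref{eq:L0}. This is possible because the right side is orthogonal to $\varphi$. For \eqref{eq:av2}, note that $\CL_0$ multiplies $[g\sin jy][\sin ky]/s^2$ by $2-j^2-k^2$, which vanishes only for $j=k=1$.

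Let $\psi$ and $\chi$ be partial sums of the sine series of $2\cos^2y$ and of $1$. Then $\hat\psi\hat\chi=\frac8{3\pi}\cdot\frac4\pi=\theta$. Put $r_1=|2\cos^2y-\psi|$ and $r_2=|1-\chi|$. Since $[1]=1$ and $|\psi|\le C_\psi\varphi$,
\begin{align*}
\frac{2[\cos^2y\,H'']}{s^2}&\le\frac{[\psi H''][\chi]}{s^2}+C\,\frac{[r_1w]+\mu(w)[r_1]}s+C_\psi'\,\frac{\mu(w)[r_2]}s\\
&\simeq\theta\int H''d\mu+(2C\hat r_1+C_\psi'\hat r_2)\mu(w).
\end{align*}
Here $C$ does not depend on $\psi$ or $\chi$, and $C'_\psi$ does not depend on $\chi$. Sine series converge in $L^2$, so we can choose first $\psi$ and then $\chi$ with $2C\hat r_1+C'_\psi\hat r_2\le\theta\kappa/2$.

Fix $\alpha>0$ with $\alpha(100+\frac4\pi)\le\theta\kappa/2$. We have $[w]/s\simeq\frac4\pi\mu(w)$ and $\CL_0(\mu(w)/s)=\mu(w)/s\le100\mu(w)$. Hence there is a regular $F_2$ of degree zero such that
\[
\frac{2[\cos^2y\,H'']}{s^2}+\CL_0\Big(F_2+\alpha\frac{\mu(w)}s\Big)\le\theta\int H''d\mu+\theta\kappa\mu(w)-\alpha\frac{[w]}s .
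\]
Put $F=F_1+F_2+\alpha\mu(w)/s$. Combine the last inequality with \eqref{eq:Ginf}, \eqref{eq:first}, \eqref{eq:LH}--\eqref{eq:F1} and Proposition \ref{prop:ratchet}. Since $\mu(w)/s$ has degree $-1$, we get
\begin{equation}\label{eq:main}
\begin{aligned}
N\CL(H+F/N)&\le-\big(\alpha-O(N^{-1/4})\big)[w],\\
N\CJ(H+F/N)&\le-\big(\alpha-O(N^{-1})\big)[\varphi w].
\end{aligned}
\end{equation}

\emph{Step 3: The barrier.} Let $\vartheta$ be smooth with values in $[0,1]$, equal to $0$ below $\frac1{200}$ and to $1$ above $\frac1{100}$. Put $P=P_{-\gamma\omega}$, so that $[w]\le P\le N[w]$, and define
\[
V=V_1+V_2,\qquad V_1=\vartheta(s)(H+F/N),\qquad V_2=P\,(40R)^{-q}.
\]
On the support of $\vartheta(s)$ we have $H\ge\mu(w)/2$ and $|F|\le C\mu(w)$. So $0\le V_1\le C[w]$ for large $N$. Both $\vartheta(s)H$ and $\vartheta(s)F$ are regular everywhere, whence $\CL V_1\le CP$ and $\CJ V_1\le CP$. Lemma \ref{lem:rough}(i), used separately for $R\le\frac1{20}$ and $R>\frac1{20}$, gives
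\[
\CL V_2\le-V_2+10q2^{-q}P,\qquad\CJ V_2\le-\tfrac14V_2 .
\]

If $R\le\frac1{80}$, then $V_2\ge2^qP$. For large $N$ it follows that $\CL V\le-V_2/2\le-V/4$ and $\CJ V\le0$. If $R>\frac1{80}$, then \eqref{eq:main} applies to $V_1$, since $s\ge R$ and jumps increase $s$. As $N^2q2^{-q}\to0$, for large $N$ we obtain
\[
\CL V\le-\frac\alpha{2N}[w]-V_2,\qquad\CJ V\le0 .
\]

In both cases $\CL V\le-cV$ with $c$ depending on $N$. The two-sided bound on $V$ follows from $e^{-\gamma\omega\xm}\le P\le\sqrt Ne^{-\gamma\omega\xm}$ and $R\le1$.
\end{proof}

For the rest of this section $N$ is large and fixed, and $\delta=N^{-2}$.

\begin{corollary}\label{cor:stage}
There are $C,c$ depending only on $N$ with the following property. For each $\ell\ge C$ there is a time $T(\ell)\le\ell$ such that, for every admissible speed and every configuration with $\sigma_0\le\delta\ell$, the event
\begin{equation}\label{eq:success}
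Y_{T(\ell)}\le\delta\ell,\qquad\sigma_{T(\ell)}\le\tfrac12\delta\ell,\qquad\xm_{T(\ell)}\ge\xm_0+c\ell
\end{equation}
has probability at least $1-C/\ell$.
\end{corollary}

\begin{proof}
Take $T=5\lfloor c_1\ell\rfloor$ with $c_1$ small. By Lemma \ref{lem:rough}(iii), the first condition fails with probability at most $e^{-c\ell}$. By (iv), $\e\sigma_T\le C$, so the second fails with probability at most $C/\ell$. Apply Lemma \ref{lem:above} to $e^{ct}V$ from time $1$ on. With Lemma \ref{lem:rough}(ii) this gives
\[
\e e^{-\gamma\omega(\xm_T-\xm_1)}\le Ce^{-cT}\,\e R_1^{-q}\le Ce^{-cT}.
\]
Since $\xm_1\ge\xm_0-Y_1$, the third condition, with a small enough $c$, fails with probability exponentially small in $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jordan}}

\emph{Step 1: The domain.} Let $\Lambda\ge N^2$ be a large number, chosen in Step 2. On $\overline\Sigma$ define
\begin{equation}\label{eq:map}
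g(z)=z-\frac{\ep\omega}2\big(2\sin\omega z-\cos2\omega z\big),\qquad f(z)=\arctan\frac{g(z)}\Lambda .
\end{equation}
Then $|g(z)-z|\le1$, $g'(z)=1-\frac12\ep\omega^2W(\omega z)$ and $f'=\Lambda g'/(\Lambda^2+g^2)$. It follows that $|\arg f'|=O(1/N+1/\Lambda)=O(1/N)$, with an absolute constant. In particular $\operatorname{Re}f'>0$ on the convex set $\overline\Sigma$, so $f$ is injective. Along each horizontal line $\operatorname{Re}f$ increases strictly, and $f\to\pm\frac\pi2$ uniformly as $x\to\pm\infty$. Also $f$ is real on $\R$ and $\partial_y\operatorname{Im}f>0$. Thus $f$ maps the lower side of $\Sigma$ onto $(-\frac\pi2,\frac\pi2)$ and the upper side onto the graph of a function $h$ as in the theorem. It maps $\Sigma$ onto the enclosed domain $D_N$.

Under $f^{-1}$, Brownian motion in $D_N$ becomes the diffusion $|f'|^{-2}\Delta$ in $\Sigma$, with the same clock. We work in these coordinates. Put $\ell(x)=(\Lambda^2+x^2)^{1/2}$, a $1$-Lipschitz function. For any $x_*$, on the window $|x-x_*|\le3\delta\ell(x_*)$ we have
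\[
\frac{\Lambda^2}{\ell(x_*)^4}|f'(z)|^{-2}=|g'(z)|^{-2}\big(1+O(\delta+1/\Lambda)\big)=1+\ep\omega^2W(\omega x)+O(N^{-3/2}),
\]
again with absolute constants. For large $N$ the left side therefore agrees on the window with an admissible speed. Until a particle leaves the window, the system is a system with admissible speed, run $\ell(x_*)^4/\Lambda^2$ times faster.

\emph{Step 2: The run to the cusp.} Call a configuration \emph{narrow} if $\sigma\le\delta\ell(\xm)$. From a narrow configuration put $x_*=\xm$ and $\ell=\ell(x_*)$, and run a \emph{stage} of duration
\[
T(\ell)\Lambda^2/\ell^4\le1/\ell .
\]
The stage succeeds if \eqref{eq:success} holds in the rescaled time. On this event the particles stay in the window and make finitely many jumps. By Corollary \ref{cor:stage}, the stage fails with probability at most $C/\ell$. After a success the configuration is narrow again, and we begin the next stage.

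Let $x^0<x^1<\cdots$ be the values of $\xm$ at the beginnings of the stages, up to and including the first that fails. After a success,
\[
c\ell(x^j)\le x^{j+1}-x^j\le2\delta\ell(x^j),\quad\text{so}\quad\frac1{\ell(x^j)}\le\frac4c\int_{x^j}^{x^{j+1}}\frac{dx}{\ell(x)^2}.
\]
Hence $\sum_j1/\ell(x^j)\le C/\Lambda$ on every trajectory, with $C$ depending only on $N$. Summing the conditional failure probabilities shows that some stage fails with probability at most $C/\Lambda$. The total duration is also at most $C/\Lambda$. Choose $\Lambda$ so large that Corollary \ref{cor:stage} applies and both bounds are at most $\frac12$.

If all stages succeed, then $x^j\to\infty$, and all particles converge to the cusp $\frac\pi2$ at a time $t_*\le\frac12$. At a time before $T_\infty$, at most one particle has its left limit on the boundary. Therefore $T_\infty\le t_*$, and
\begin{equation}\label{eq:half}
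\prob_z(T_\infty\le1)\ge\tfrac12\qquad\text{for every narrow }z .
\end{equation}

\emph{Step 3: Arbitrary initial data.} Median lifetimes in $D_N$ are at most $5$, since $D_N$ lies in a vertical strip of width $\pi$. By Lemma \ref{lem:gather}, from any configuration the system has $\sigma\le C$ at some fixed time $t\le5$ with probability at least $(8N)^{-N}$. Such a configuration is narrow if $\Lambda$ is large. By \eqref{eq:half}, $\prob_z(T_\infty\le6)\ge\frac12(8N)^{-N}$ for all $z$. The Markov property at multiples of $6$ proves (i).

\emph{Step 4: One domain for all $N\ge N_0$.} Cut off the right tip of $D_N$ along a vertical segment, so that the tip has diameter at most $2^{-N-2}$. Translate it so that this segment lies on the right side of the square $(0,1)^2$, with its lower end at height $2^{-N}$. Let $D$ be the union of the square, the tips and the open segments. Its boundary is obtained from that of the square by replacing disjoint segments with disjoint exterior arcs whose diameters tend to zero. So $D$ is a Jordan domain.

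When all stages in Step 2 succeed, every particle stays in $\{x\ge x^0-\delta\ell(x^0)\}$. For large $x^0$ this region lies inside the tip, away from the cut, so the same event produces extinction in $D$. The narrow configurations with large $\xm$ contain a nonempty open set. Since $D$ is connected, the system reaches this set before $T_1$ with positive probability. This proves (ii). \qed

\section{Iteration in a Perforated Domain}\label{sec:holes}

Fix $N\ge3$. We first find a strict one-jump inequality for a killing rate that is singular at the origin. We then show that the inequality survives when the rate is replaced by small holes, and apply Lemma \ref{lem:below}. Constants may depend on $N$.

\subsection{A Singular Killing Rate}

Take $\ep\le1/(16N)$ and $\gamma,H$ from Proposition \ref{prop:ratchet} for this $N$. Let planar Brownian particles be killed at rate
\[
v(x)=(N-1)|x|^{-4}\big(1+\ep W(1/|x|)\big).
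\]
In this section $u_i=1/|z_i|$, $\bar u$ is their mean, and $\sigma=\max u_i-\min u_i$. On functions of $u$ the generator of the system is
\[
\CG^*=\sum_iu_i^4\big(\CG_i+u_i^{-1}\partial_i\big),
\]
with $\CG_i$ as in \eqref{eq:G}. Let $\Omega_n=\{x:2^{n-1}<1/|x|<2^{n+2}\}$. Let $\CK_n$ be the kernel $\CK$ restricted to the event that all particles stay in $\Omega_n$ up to $T_1$.

\begin{lemma}\label{lem:soft}
There is a smooth function $G(u)\le1$ with the following properties.
\begin{itemize}
\item[(i)] $G>0$ if $\sigma=0$ and $\bar u$ is large. If $G\ge0$, then $\bar u\ge4$ and $\sigma\le\bar u/4$.
\item[(ii)] $\CK_nG_+>G$ on the compact set $O_n=\{z:G\ge0,\ 2^n\le\bar u\le2^{n+1}\}$, for every $n\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\sum_{i,j}(u_i-u_j)^4$. Since $|W|\le4$, the jump part of $\CG S$ is at most
\[
2\big((1+4\ep)(N-2)-(1-4\ep)(N-1)\big)S\le-S .
\]
So $\CG S\le C-\sigma^4/2$. By concavity of the logarithm, $\CG(-\log H)\ge-\CG H/H\ge c$. Moreover $-\log H=\gamma\bar u+O(1+\sigma)$, and its first and second derivatives are bounded. For small $\alpha>0$ and large $C_1$, the functions $\Psi=-\log H-\alpha S-C_1$ and $\Xi=\gamma\bar u-\Psi$ therefore satisfy
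\[
\CG\Psi\ge c(1+\sigma)^4,\qquad c\sigma^4\le\Xi\le C(1+\sigma)^4 .
\]
Their first and second derivatives are $O((1+\sigma)^4)$. Put
\[
Q=\frac\gamma{\bar u}+\frac\Xi{\bar u^2},\qquad G=1-LQ,
\]
with $L$ large. On $\{G\ge0\}$ we have $\bar u\ge\gamma L$ and $\sigma\le C\sqrt{\bar u}$. This gives (i).

Fix a configuration in $\{G\ge0\}$, with mean $\bar u=r$. As functions of $u$,
\[
Q+r^{-2}\Psi=\gamma\big(\bar u^{-1}+r^{-2}\bar u\big)+\Xi\,(\bar u^{-2}-r^{-2}).
\]
A jump does not increase $\sigma$ and changes $\bar u$ by at most $\sigma$. The first term on the right is stationary at $\bar u=r$, and the second vanishes there. Hence each $\CG_i$ of the right side is $O((1+\sigma)^5r^{-3})$ at the fixed configuration. Since $u_i^4=r^4(1+O(\sigma/r))$, we get
\[
\CG^*Q=-r^2\CG\Psi+O\big(r(1+\sigma)^5\big).
\]
For large $L$ it follows that $\CG^*G\ge cL\bar u^2$ on $\{G\ge0\}$, with $c$ independent of $L$.

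Now start from $z\in O_n$ with $G(z)>0$, coordinates $u_i^0$ and mean $r$. Put $\Pi=16r^{-2}\sum_i(u_i-u_i^0)^2$. While $\Pi<1$, all particles are in $\Omega_n$, $\bar u\ge3r/4$, and $\sum_i\Delta_{z_i}\Pi\le Cr^2$. Let $\tau$ be the minimum of $T_1$ and the exit time from $\{G>0,\Pi<1\}$. If $\tau<T_1$, then $G-\Pi\le0$ at time $\tau$. By Dynkin's formula, for large $L$,
\begin{align*}
\CK_nG_+(z)&\ge\e_z\Big[e^{-\tau}\big(G(X_\tau)-\Pi(X_\tau)\ind_{\tau<T_1}\big)\Big]\\
&\ge G(z)+\e_z\int_0^\tau e^{-t}\,(cLr^2-1-Cr^2)\,dt>G(z).
\end{align*}

Finally let $z\in O_n$ with $G(z)=0$. Then $\gamma L\le2^{n+1}$. If all $u_i$ equal $3\cdot2^n$, then $LQ\le\frac23(1+O(2^{-n}))<1$. With positive probability the particles come close to such a configuration within $\Omega_n$ and make their first jump there. So $\CK_nG_+(z)>0$.
\end{proof}

\subsection{Replacing the Rate by Holes}

Let $\Gamma(r)=(4r^2-1-2\log2r)/(4\pi)$ for $0<r\le\frac12$, and $\Gamma(r)=0$ for $r>\frac12$. For each shell $\{2^l<1/|x|<2^{l+1}\}$, $l\ge1$, take a mesh size $d_l<1$. Consider the points $\xi\in d_l\mathbb Z^2$ such that the closed square of side $d_l$ centred at $\xi$ lies in the shell. On these squares put
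\[
b(x)=v(\xi)\,d_l^2\,\Gamma(|x-\xi|/d_l),
\]
and put $b=0$ elsewhere. The \emph{holes} are the disjoint closed discs that form $\{b\ge1\}$. Away from their centres, $b$ is locally $C^{1,1}$ and $\Delta b=k$. Here $k=4v(\xi)/\pi$ on the disc of radius $d_l/2$ about $\xi$, and $k=0$ off these discs. A point of the $l$-th shell is \emph{bad} if $b>d_l$ there. All other points are \emph{good}.

\begin{lemma}\label{lem:homog}
Fix $n$ and keep only the three shells in $\Omega_n$. Let their mesh sizes tend to zero along a sequence indexed by $j$, and let $x_j\to x$ be good points. Let $B$ be a Brownian motion from $0$, and $\zeta_j$ the time at which $x_j+B$ hits a hole. Then $(B,\zeta_j)$ converges in law to $(B,\zeta)$, where $\zeta\in(0,\infty]$ is the lifetime of $x+B$ killed at rate $v\ind_{\Omega_n}$.
\end{lemma}

\begin{proof}
Fix $t$. Put $I_j(t)=\int_0^tk_j(x_j+B_s)ds$ and $I(t)=\int_0^t(v\ind_{\Omega_n})(x+B_s)ds$. The functions $g_j=k_j(x_j+\cdot)-(v\ind_{\Omega_n})(x+\cdot)$ are uniformly bounded and tend to zero weakly-$*$. So do $g_j\otimes g_j$. Since $\e(I_j(t)-I(t))^2$ is the integral of $g_j\otimes g_j$ against a fixed integrable function, $I_j(t)\to I(t)$ in $L^2$.

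Evaluate $b_j$ and $k_j$ along $x_j+B$. It\^o's formula gives
\[
\ind_{\zeta_j>t}\big(1-b_j(x_j+B_t)\big)e^{I_j(t)}=1-b_j(x_j)-\int_0^{t\wedge\zeta_j}e^{I_j}b_jk_j\,ds-\int_0^{t\wedge\zeta_j}e^{I_j}\nabla b_j\cdot dB_s .
\]
We have $b_j(x_j)\to0$ and $0\le b_j\le1$ before $\zeta_j$. Also $b_j$ and $\nabla b_j$ tend to zero in Lebesgue measure. Hence the time integral and $\ind_{\zeta_j>t}b_j(x_j+B_t)$ tend to zero in $L^2$. By the identity itself, the stochastic integrals are uniformly bounded on $[0,t]$. Their integrands are thus bounded in $L^2(d\prob\,ds)$. They also tend to zero in measure, hence weakly. So the stochastic integrals tend weakly to zero, and $\ind_{\zeta_j>t}e^{I_j(t)}\to1$ weakly in $L^2$.

For a bounded functional $F$ of $B$, test this against the strongly convergent sequence $Fe^{-I_j(t)}$. We get $\e[F;\zeta_j>t]\to\e[Fe^{-I(t)}]$, which is the claim.
\end{proof}

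\begin{proof}[Proof of Theorem \ref{thm:holes}]
Let $\hat G=G_+$ at configurations of good points, and $\hat G=0$ otherwise. Let $\hat\CK_n$ be the analogue of $\CK_n$ for killing on the holes. We claim that
\begin{equation}\label{eq:claim}
\hat\CK_n\hat G\ge\hat G\quad\text{on }O_n
\end{equation}
whenever $d_{n-1},d_n,d_{n+1}$ are small enough. No other mesh size enters this inequality.

Suppose not. Then there are mesh sizes tending to zero, and configurations $z^j\to z\in O_n$ of good points, with $\hat\CK_n\hat G(z^j)<G(z^j)$. By Lemma \ref{lem:homog} and independence, the $N$ paths and their lifetimes converge jointly in law. The quantity whose mean is $\CK_nG_+$ is a bounded nonnegative function of the paths and lifetimes. It is lower semicontinuous wherever the finite lifetimes are distinct. Hence
\[
\liminf_j\hat\CK_nG_+(z^j)\ge\CK_nG_+(z).
\]

The area $A_j$ of the bad set in $\Omega_n$ tends to zero. By independence, the probability that the path of another given particle is at a bad point at the lifetime $\zeta_j^i$ of particle $i$ is at most $\prob(\zeta^i_j\le t_0)+A_j/(4\pi t_0)$. Letting $j\to\infty$ and then $t_0\to0$, we may replace $G_+$ by $\hat G$ on the left. Thus $G(z)\ge\CK_nG_+(z)$, which contradicts Lemma \ref{lem:soft}. This proves \eqref{eq:claim}.

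Each $d_l$ is subject to at most three smallness conditions, so \eqref{eq:claim} can be arranged for all $n\ge2$. Let $\mathcal H_N$ be the union of the holes and the origin. It is a compact subset of $\{|x|\le\frac12\}$. In any bounded domain that agrees with $\R^2\setminus\mathcal H_N$ on the unit disc, we have $\CK\hat G\ge\hat G$. By Lemma \ref{lem:soft}(i), $\hat G>0$ on a nonempty open set. By connectedness the system reaches that set before $T_1$ with positive probability. Lemma \ref{lem:below} now gives $\prob_z(T_\infty<\infty)>0$ for every $z$.

This conclusion is invariant under translations and dilations. In the unit disc choose disjoint closed discs, indexed by $N\ge3$, that converge to a boundary point. Remove from the $N$-th disc the corresponding rescaled copy of $\mathcal H_N$. The remaining set $D$ is open and connected, and it works for every $N\ge3$.
\end{proof}

\section*{Appendix}

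We prove \eqref{eq:cN}. All expansions are modulo $\eta^2$. The only triples from $\{\pm1,\pm2\}$ with zero sum are the permutations of $\pm(1,1,-2)$. Let $t(k,l)$ be the coefficient of $\eta$ in $\lambda(\sB_p\sR\sB_l\sR\sB_k\sy\eta)$, where $p=-k-l$. By symmetry $t(-k,-l)=-t(k,l)$. In $\lambda_3$, the permutations of $(1,1,-2)$ carry the factor $\mathrm i$ and their negatives carry $-\mathrm i$. Therefore
\begin{equation}\label{eq:sum}
c_N=2\big(t(1,1)+t(1,-2)+t(-2,1)\big).
\end{equation}

The first recursion in \eqref{eq:rec} gives
\begin{gather*}
\lambda\sy{k+\eta,-k}=\frac1{k^2+1}-\frac{k\eta}{(k^2+1)^2},\qquad\lambda\sy{\eta,k,-k}=\frac1{k^2+1},\\
\lambda\sy{1+\eta,1,-2}=\frac15-\frac{7\eta}{150},\quad\lambda\sy{-2+\eta,1,1}=\frac15+\frac{49\eta}{300},\quad\lambda\sy{\eta,1,1,-2}=\frac15+\frac{7\eta}{900}.
\end{gather*}
For a symbol $f$ whose integer parts sum to $-p$, put $\nu(f)=\lambda(\sB_p\sR f)=\nu_0(f)+\eta\nu_1(f)$. The second recursion becomes
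\[
d(f)\nu(f)=\lambda(\sB_pf)+2\sum_{a<b}\nu(f^{ab}).
\]
In the table, the third column follows from \eqref{eq:B}, and the fourth from this recursion, row by row.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{rlll}
\toprule
p&f&\lambda(\sB_pf)&\nu(f)\\
\midrule
-2&\sy{2+\eta}&-\frac{4m}5-\frac{2m}{25}\eta&-\frac m5+\frac{9m}{50}\eta\\
-2&\sy{\eta,2}&-\frac{4m}5-\frac{4+2m}{25}\eta&-\frac m5+\frac{7m-4}{150}\eta\\
-2&\sy{1+\eta,1}&-\frac{3m}5-\frac{5+7m}{75}\eta&-\frac m4+\frac{23m-2}{120}\eta\\
-2&\sy{\eta,1,1}&-\frac{3m}5-\frac{35+21m}{150}\eta&-\frac m4+\frac{108m-53}{1200}\eta\\
\midrule
1&\sy{-1+\eta}&-\frac m2+\frac m4\eta&-\frac m2-\frac{3m}4\eta\\
1&\sy{\eta,-1}&-\frac m2+\frac{2+m}4\eta&-\frac m2+\frac{2-5m}{12}\eta\\
1&\sy{1+\eta,-2}&\frac{6-3m}{10}+\frac{178+71m}{300}\eta&\frac{6-13m}{70}+\frac{886-1873m}{14700}\eta\\
1&\sy{-2+\eta,1}&\frac{6-3m}{10}+\frac{52-m}{300}\eta&\frac{6-13m}{70}+\frac{1084-4717m}{14700}\eta\\
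1&\sy{\eta,1,-2}&\frac{6-3m}{10}+\frac{56+21m}{300}\eta&\frac{6-13m}{70}+\frac{11584-24401m}{161700}\eta\\
\bottomrule
\end{array}
\]

By \eqref{eq:B} and \eqref{eq:rec},
\[
\sR\sB_k\sy\eta=\frac m{k^2+2}\Big(\sy{\eta,k}-\Big(1-\frac{2\eta}k\Big)\sy{k+\eta}\Big).
\]
Applying $\sB_l$ and then $\nu$, we find
\begin{align*}
t(k,l)=\frac m{k^2+2}\Big\{&2(m-1)\nu_1\sy{\eta,k,l}+(2-m)\nu_1\sy{k+\eta,l}-m\nu_1\sy{l+\eta,k}\\
&-m\nu_1\sy{\eta,k+l}+m\nu_1\sy{k+l+\eta}\\
&+\frac{2m}k\big(\nu_0\sy{k+\eta,l}-\nu_0\sy{k+l+\eta}\big)\Big\}.
\end{align*}
Inserting the table yields
\begin{gather*}
t(1,1)=\frac{m(-34m^2+35m+11)}{600},\qquad t(1,-2)=\frac{m(17857m^2+2466m-919)}{121275},\\
t(-2,1)=\frac{m(-20258m^2-23571m+170)}{242550}.
\end{gather*}
Their sum is $m(m-1)(2282m-3705)/323400$. With \eqref{eq:sum} and $m=N-1$, this gives $c_N$. Since $\lambda_3$ is cubic in $\sB$, we have $c_\infty=\lim c_N/m^3=163/11550$. The factor $m-1$ shows that the coefficient vanishes for two particles, as the theorem of \cite{Kw} requires.

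\end{document}
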